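\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,anchorcolor=red,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the propagation of chaos for Brownian particles with Coulomb repulsion in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu recently proved the propagation of chaos in path space for
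Brownian particles with repulsive Coulomb interaction in $\R^3$. Their
argument builds on the Fisher information estimates and the weak--strong
uniqueness theorem of Li, Liu and Yu, and adds a duality argument and a
stopped virial identity. We give a short self-contained proof that starts
from the energy dissipation alone. By Girsanov's theorem, the dissipation
makes the force exerted by close neighbors small in probability, so that one
can pass to the limit in the force itself. A maximum principle then
identifies the limit, and Gr\"onwall's inequality gives the convergence of
the trajectories. No moment assumption is needed.
\end{abstract}

\section{Introduction}

In a large system with weak pairwise interactions, each particle is expected
to feel only the average field of the others, and any fixed number of
particles should become independent. This is the propagation of chaos,
formulated by Kac \cite{kac} and developed for diffusions by McKean
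\cite{mckean}; see Sznitman \cite{sznitman} for an account of the theory.

This note concerns the Coulomb system in $\R^3$,
\begin{equation}\label{eq:particles}
 \dd X_i^N=b_i^N\,\dd t+\sqrt2\,\dd B_i,\qquad
 b_i^N=\frac1N\sum_{j\ne i}F(X_i^N-X_j^N),\qquad 1\le i\le N,
\end{equation}
where
\begin{equation}\label{eq:kernel}
 g(x)=\frac1{4\pi|x|},\qquad F(x)=-\nabla g(x)=\frac{x}{4\pi|x|^3},
 \qquad F(0):=0.
\end{equation}
The initial positions $X_i^N(0)=X_i(0)$ are taken from an i.i.d.\ sequence
with density $\rho_0$, independent of the independent standard Brownian
motions $B_i$. Fix $T>0$, put $\cC=C([0,T];\R^3)$, and let $\bfP(\cC)$ be the
space of probability measures on $\cC$ with the weak topology. The empirical
measure is $\mu^N=N^{-1}\sum_i\delta_{X_i^N(\cdot)}\in\bfP(\cC)$. A subscript
$t$ denotes a time marginal, so that $b_i^N(t)=(F*\mu_t^N)(X_i^N(t))$.

The candidate limit is the McKean SDE
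\begin{equation}\label{eq:mckean}
 \dd\bar X_i=(F*\rho_t)(\bar X_i)\,\dd t+\sqrt2\,\dd B_i,\qquad
 \bar X_i(0)=X_i(0),\qquad \bar X_i(t)\sim\rho_t,
\end{equation}
together with the nonlinear Fokker--Planck equation
\begin{equation}\label{eq:fp}
 \partial_t\rho=\Delta\rho-\nabla\cdot(\rho b),\qquad b=F*\rho,\qquad
 \rho|_{t=0}=\rho_0.
\end{equation}
As in \cite{LLY19}, a \emph{strong solution} of \eqref{eq:fp} is a curve of
probability densities in $C([0,T];L^1\cap H^m)$, $m>3/2$, that solves the
equation in distributions.

Singular forces have been treated mainly in two ways. The first compares the
system with its limit at each time, through the relative entropy of Jabin and
Wang \cite{JW18}, the modulated energy of Serfaty \cite{serfaty}, or the
modulated free energy of Bresch, Jabin and Wang \cite{BJW}. Along this line,
Wang and Zhao \cite{WZ26} recently obtained an optimal entropy estimate for
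the time marginals of the three-dimensional Coulomb system. The second way is
compactness on path space. It was carried out with Fisher information bounds
by Fournier, Hauray and Mischler \cite{FHM} for two-dimensional vortices, and
by Liu and Yang \cite{LY16} for two-dimensional Coulomb particles. Cattiaux
\cite{cattiaux} used the relative entropy on path space for several singular
models, including repulsive sub-Coulomb ones.

For \eqref{eq:particles}, Li, Liu and Yu \cite{LLY19} showed that limit points
of $\mu^N$ solve \eqref{eq:fp} weakly, and proved weak--strong uniqueness under
a space-time $L^2$ hypothesis. Li and Liu \cite{LL26} verified this hypothesis
by quadratic duality. They then obtained the convergence of the trajectories
from Hardy's inequality and a logarithmic virial identity, stopped when the
particles concentrate. In these works the singularity is handled once for the
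time marginals, by symmetrization, and again for the paths, where
$|x|^{-2}$ is exactly the borderline of what the Fisher information controls.

We handle the singularity only once. The energy dissipation bounds the total
force on a particle in $L^2$, so the near field only has to be small \emph{in
probability}. For independent Brownian particles this holds simply because $F$
is locally integrable. By Girsanov's theorem, the same dissipation shows that
the interacting system is within relative entropy $O(N)$ of the independent
one, and this suffices to transfer the smallness. Hence the force converges in
law, which yields both the limit equation and the convergence of the drift
along the trajectories. The limit is unique because $\nabla\cdot b=\rho\ge0$
gives a maximum principle. This proves the theorem of Li and Liu
\cite[Theorem~1.1]{LL26} in the following form.

\begin{theorem}\label{thm:chaos}
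Let $\rho_0\in H^m(\R^3)$, $m>3/2$, be a probability density, and let $T>0$.
Then \eqref{eq:fp} has a unique strong solution $\rho$, and \eqref{eq:mckean}
has a unique solution $\bar X_i$ with marginals $\rho_t$. For every fixed $i$,
\begin{equation}\label{eq:trajectory}
 \lim_{N\to\infty}\E\sup_{t\le T}|X_i^N(t)-\bar X_i(t)|=0.
\end{equation}
If $\mu$ denotes the law of $\bar X_1$, then $\mu^N\to\mu$ in probability in
$\bfP(\cC)$, and for every fixed $k$ the law of $(X_1^N,\dots,X_k^N)$
converges weakly to $\mu^{\otimes k}$ on $\cC^k$.
\end{theorem}

The second moment assumed in \cite{LL26} is not needed, and the entropy and
energy assumptions made there follow from $\rho_0\in L^\infty$. As in
\cite{LL26}, no rate is obtained.

No result of \cite{LY16,LLY19,LL26} is invoked below, but several ideas come
from earlier work. The energy argument for noncollision is that of
\cite{LY16,LLY19}. From \cite{LL26} we take the idea of using the squared total
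force, both to bound the limit and to gain uniform integrability, as well as
the final coupling step. The bound of the entropy by the squared drift is
classical \cite{follmer,BD98} and is central in \cite{cattiaux}, and testing an
entropy bound against an exponential moment under a product law is the device
of \cite{JW18}. Lemma~\ref{lem:max} combines Stampacchia's truncation
\cite{stampacchia} with the mollified entropy computation known for linear
Fokker--Planck equations \cite{BRS}.

Section~\ref{sec:marginals} passes to the limit in the force and identifies
the time marginals. Section~\ref{sec:path} deduces the convergence of the
paths.

\section{The limit of the force and uniqueness for time marginals}
\label{sec:marginals}

Set
\[
 M=\|\rho_0\|_\infty<\infty,\qquad
 \cE(\rho_0)=\frac12\iint g(x-y)\rho_0(x)\rho_0(y)\,\dd x\dd y<\infty,
\]
and let $\Gamma_t$ be the kernel of $e^{t\Delta}$. For $0<\delta\le1$, define
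\[
 F_\delta(z)=\frac{z}{4\pi\max\{|z|,\delta\}^3},\qquad
 K_\delta(z)=|F(z)|\,\mathbf1_{\{0<|z|<\delta\}}.
\]
The kernel $F_\delta$ is bounded and Lipschitz, $K_\delta$ is lower
semicontinuous, and
\begin{equation}\label{eq:cutoff}
 |F-F_\delta|\le K_\delta,\qquad \int K_\delta\,\dd z=\delta,\qquad
 \big\||F|*f\big\|_\infty\le\|f\|_\infty+\|f\|_1.
\end{equation}

By a \emph{weak solution} of \eqref{eq:fp} we mean a weakly continuous curve
$(\nu_t)_{t\le T}$ of probability measures, with $\nu_0=\rho_0\,\dd x$, such
that the convolution $b_t=F*\nu_t$ converges absolutely
$\nu_t(\dd x)\dd t$-almost everywhere and
\begin{equation}\label{eq:weak}
 \int_0^T\!\!\int|b|^2\,\dd\nu_t\,\dd t<\infty,\qquad
 \int_0^T\!\!\int(\partial_t\phi+\Delta\phi+b\cdot\nabla\phi)\,\dd\nu_t\,\dd t=0
\end{equation}
for all $\phi\in C_c^\infty((0,T)\times\R^3)$. By \eqref{eq:cutoff}, every
strong solution is a weak solution.

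\subsection{Convergence of the force}

The main step is the following theorem. It says that the force on a tagged
particle passes to the limit as if $F$ were continuous.

\begin{theorem}\label{thm:force}
The laws of $\mu^N$ are tight. Suppose that $\mu^N$ converges in law, along a
subsequence, to a random element $\nu$ of $\bfP(\cC)$. Then $(\nu_t)$ is almost
surely a weak solution of \eqref{eq:fp}. Moreover, along this subsequence,
\begin{equation}\label{eq:force}
 \E\int_0^T G\big(t,X_1^N(t),b_1^N(t),\mu^N\big)\,\dd t\longrightarrow
 \E\int_0^T\!\!\int G\big(t,x,(F*\nu_t)(x),\nu\big)\,\nu_t(\dd x)\,\dd t
\end{equation}
for every continuous $G:[0,T]\times\R^3\times\R^3\times\bfP(\cC)\to\R$ with
$|G(t,x,v,\sigma)|\le C(1+|v|)$.
\end{theorem}

We first compare $X^N=(X_1^N,\dots,X_N^N)$ with the free particles
$Y=(Y_1,\dots,Y_N)$, where $Y_i(t)=X_i(0)+\sqrt2B_i(t)$.

\begin{lemma}\label{lem:energy}
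The system \eqref{eq:particles} has a pathwise unique strong solution on
$[0,T]$, without collisions, and
\begin{equation}\label{eq:dissipation}
 \E\int_0^T\frac1N\sum_i|b_i^N|^2\,\dd t\le\cE(\rho_0).
\end{equation}
For every $t\le T$ and every bounded Borel function $\Phi$ on $(\R^3)^N$,
\begin{equation}\label{eq:entropy}
 \E\,\Phi(X^N(t))\le\log\E\,e^{\Phi(Y(t))}+\frac N4\,\cE(\rho_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cE_N(x)=N^{-2}\sum_{i<j}g(x_i-x_j)$ and
$\tau_n=\inf\{t:\cE_N(X^N(t))\ge n\}$. Before $\tau_n$, all mutual distances
are at least $(4\pi N^2n)^{-1}$, so $F$ may be replaced by some $F_\delta$.
Thus the solution exists and is unique up to $\tau_n$, with bounded drift. Away
from collisions, $\cE_N$ is harmonic and $\nabla_{x_i}\cE_N=-b_i^N/N$. It\^o's
formula gives
\[
 \E\,\cE_N(X^N(T\wedge\tau_n))
 +\E\int_0^{T\wedge\tau_n}\frac1N\sum_i|b_i^N|^2\,\dd t
 =\E\,\cE_N(X^N(0))\le\cE(\rho_0).
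\]
Hence $\Prob(\tau_n\le T)\le\cE(\rho_0)/n$, and almost surely $\tau_n>T$ for
large $n$. This proves the well-posedness and \eqref{eq:dissipation}.

Next, put $X_i^{(n)}(t)=Y_i(t)+\int_0^{t\wedge\tau_n}b_i^N\,\dd s$ and
\[
 \log Z_n=-\frac1{\sqrt2}\sum_i\int_0^{T\wedge\tau_n}b_i^N\cdot\dd B_i
          -\frac14\sum_i\int_0^{T\wedge\tau_n}|b_i^N|^2\,\dd s.
\]
By Girsanov's theorem for bounded drifts, the law of $X^{(n)}$ under
$Z_n\,\dd\Prob$ is the law of $Y$ under $\Prob$. Jensen's inequality and
\eqref{eq:dissipation} yield
\[
 \log\E\,e^{\Phi(Y(t))}=\log\E\,e^{\Phi(X^{(n)}(t))+\log Z_n}
 \ge\E\,\Phi(X^{(n)}(t))-\frac N4\,\cE(\rho_0).
\]
Since $X^{(n)}=X^N$ on $\{\tau_n>T\}$, letting $n\to\infty$ gives
\eqref{eq:entropy}.
\end{proof}

By uniqueness, the triples $(X_i^N,b_i^N,B_i)$, $1\le i\le N$, are
exchangeable. The next lemma controls the near field.

\begin{lemma}\label{lem:near}
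For all $N\ge2$, $t\le T$ and $0<\delta<1$,
\begin{equation}\label{eq:near}
 \Prob\Big((K_\delta*\mu_t^N)(X_1^N(t))>2\sqrt\delta\Big)
 \le\frac{4M+\cE(\rho_0)}{\log(1/\delta)}.
\end{equation}
\end{lemma}

\begin{proof}
We split the sum over $j\ne i$ into $j<i$ and $j>i$. The set
\[
 A_i=\Big\{x\in(\R^3)^N:\frac1N\sum_{j<i}K_\delta(x_i-x_j)>\sqrt\delta\Big\}
\]
depends only on $x_1,\dots,x_i$. The $Y_i(t)$ are independent with density
$\Gamma_t*\rho_0\le M$, and $\int K_\delta=\delta$. By Markov's inequality,
\[
 \Prob\big(Y(t)\in A_i\,\big|\,Y_1(t),\dots,Y_{i-1}(t)\big)\le M\sqrt\delta.
\]
Take $\Phi=\lambda\sum_i\mathbf1_{A_i}$ with $\lambda=\frac12\log(1/\delta)$.
Integrating out $Y_N(t),Y_{N-1}(t),\dots,Y_1(t)$ in this order, we find
\[
 \E\,e^{\Phi(Y(t))}\le(1+e^\lambda M\sqrt\delta)^N=(1+M)^N\le e^{MN}.
\]
Therefore \eqref{eq:entropy} gives
\[
 \frac1N\sum_i\Prob(X^N(t)\in A_i)\le\frac{M+\cE(\rho_0)/4}{\lambda}.
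\]
Reversing the labels gives the same bound for the sets $A_i'$ defined with
$j>i$. If $(K_\delta*\mu_t^N)(X_i^N(t))>2\sqrt\delta$, then
$X^N(t)\in A_i\cup A_i'$. Averaging over $i$ and using exchangeability proves
\eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:force}]
By \eqref{eq:dissipation}, $X_1^N-Y_1$ is bounded in $L^2(\Omega;H^1(0,T))$.
Since $H^1(0,T)$ embeds compactly in $C([0,T])$, the laws of $X_1^N$ are tight.
For exchangeable particles in a Polish space, this is equivalent to the
tightness of the laws of the empirical measures
\cite[Proposition~2.2(ii)]{sznitman}.

Let $\theta$ be uniform on $[0,T]$ and independent of the particles and of
$\nu$. Set
\[
 \Xi_N=(\theta,X_1^N(\theta),\mu^N),\qquad \Xi=(\theta,X,\nu),
\]
where $X$ has conditional law $\nu_\theta$ given $(\theta,\nu)$. For bounded
continuous $\Psi$, exchangeability gives
\[
 \E\,\Psi(\Xi_N)=\E\,\frac1T\int_0^T\!\!\int\Psi(t,x,\mu^N)\,\mu_t^N(\dd x)\,\dd t.
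\]
The double integral is a bounded continuous function of $\mu^N$. Hence
$\Xi_N\to\Xi$ in law.

For a kernel $f$ and a point $\xi=(t,x,\sigma)$, write
$f[\xi]=(f*\sigma_t)(x)$, so that $b_1^N(\theta)=F[\Xi_N]$. The map
$F_\delta[\,\cdot\,]$ is continuous. The map $K_\delta[\,\cdot\,]$ is lower
semicontinuous, because $K_\delta$ is an increasing limit of bounded Lipschitz
kernels. Thus the set $\{K_\delta[\,\cdot\,]>2\sqrt\delta\}$ is open, and
\eqref{eq:near} and the portmanteau theorem give
\begin{equation}\label{eq:nearlimit}
 \Prob\big(K_\delta[\Xi_N]>2\sqrt\delta\big),\quad
 \Prob\big(K_\delta[\Xi]>2\sqrt\delta\big)\ \le\ \frac{C}{\log(1/\delta)}.
\end{equation}
Since $|F|-K_\delta$ is bounded, letting $\delta\to0$ shows that
$|F|[\Xi]<\infty$ almost surely. We claim that
\begin{equation}\label{eq:law}
 (\Xi_N,b_1^N(\theta))=(\Xi_N,F[\Xi_N])\longrightarrow(\Xi,F[\Xi])
 \quad\text{in law}.
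\end{equation}
Indeed, this holds with $F_\delta$ in place of $F$. By \eqref{eq:cutoff} and
\eqref{eq:nearlimit}, replacing $F$ by $F_\delta$ changes the expectation of a
bounded Lipschitz test function by at most $C(\sqrt\delta+1/\log(1/\delta))$,
on both sides and uniformly in $N$. The claim follows by sending $N\to\infty$
and then $\delta\to0$.

By \eqref{eq:dissipation}, $\E|b_1^N(\theta)|^2\le\cE(\rho_0)/T$. Therefore
\eqref{eq:law} implies \eqref{eq:force} by uniform integrability, and Fatou's
lemma gives
\[
 \E\int_0^T\!\!\int|F*\nu_t|^2\,\dd\nu_t\,\dd t=T\,\E|F[\Xi]|^2\le\cE(\rho_0).
\]

It remains to check the equation. In \eqref{eq:force}, take
$G=\Lambda(\sigma)(\partial_t\phi+\Delta\phi+v\cdot\nabla\phi)(t,x)$, with
$\phi\in C_c^\infty((0,T)\times\R^3)$ and $\Lambda$ bounded and continuous. By
exchangeability and It\^o's formula, the left side equals
\[
 -\E\Big[\Lambda(\mu^N)\,\frac{\sqrt2}{N}\sum_i\int_0^T
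 \nabla\phi(t,X_i^N)\cdot\dd B_i\Big]=O(N^{-1/2}).
\]
So the right side vanishes for every $\Lambda$, which means that the identity
in \eqref{eq:weak} holds almost surely for this $\phi$. Using a countable
family that is dense in the $C^2$ norm, it holds almost surely for all $\phi$.
Finally, $\nu_0=\rho_0\,\dd x$ by the law of large numbers, and the marginals
of any measure on $\cC$ are weakly continuous.
\end{proof}

\subsection{The boundedness of $\rho$}

We now show that the integrability in \eqref{eq:weak} already determines the
solution. The argument is deterministic.

\begin{proposition}\label{pro:unique}
Equation \eqref{eq:fp} has exactly one weak solution $\rho_t\,\dd x$, and it is
a strong solution. The field $b=F*\rho$ is bounded and continuous on
$[0,T]\times\R^3$, and $\sup_{t\le T}\|\nabla b_t\|_\infty<\infty$.
\end{proposition}

Let $(\nu_t)$ be a weak solution. Cutting off in time and space, and using the
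weak continuity and $b\in L^1(\nu_t\,\dd t)$, we get
\begin{equation}\label{eq:tested}
 \int\phi(t)\,\dd\nu_t-\int\phi(0)\rho_0\,\dd x
 =\int_0^t\!\!\int(\partial_s\phi+\Delta\phi+b\cdot\nabla\phi)\,\dd\nu_s\,\dd s
\end{equation}
for all $t\le T$ and all smooth bounded $\phi$ with bounded derivatives. The
choice $\phi(s)=\Gamma_{t-s}*\varphi$, $\varphi\in C_c^\infty$, gives Duhamel's
formula
\begin{equation}\label{eq:duhamel}
 \nu_t=\Gamma_t*\rho_0-\int_0^t\nabla\cdot\big(\Gamma_{t-s}*(b_s\nu_s)\big)\,\dd s.
\end{equation}
Since $\|\nabla\Gamma_t\|_1\le Ct^{-1/2}$ and $s\mapsto\int|b_s|\,\dd\nu_s$ is
integrable, the integral converges in $L^1(\R^3)$ for almost every $t$. For
such $t$, $\nu_t$ has a density $\rho_t$.

\begin{lemma}\label{lem:max}
Every weak solution satisfies $\nu_t\le M\,\dd x$ for all $t\le T$.
\end{lemma}

\begin{proof}
Double integrals are over $Q=(0,T)\times\R^3$. Define
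\[
 \rho^\eps=\Gamma_\eps*\nu_t>0,\qquad j^\eps=\Gamma_\eps*(b\nu_t),\qquad
 u^\eps=\frac{j^\eps}{\sqrt{\rho^\eps}},\qquad
 w^\eps=(\sqrt{\rho^\eps}-\sqrt M)_+,
\]
and $w=(\sqrt\rho-\sqrt M)_+$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
 |u^\eps|^2\le\Gamma_\eps*(\rho|b|^2).
\end{equation}
As $\eps\to0$, the right side converges to $\rho|b|^2$ almost everywhere and in
$L^1(Q)$. Also $u^\eps\to\sqrt\rho\,b$ almost everywhere, by \eqref{eq:cs}
where $\rho=0$ and directly where $\rho>0$. The generalized dominated
convergence theorem and the bound $|w^\eps-w|^2\le|\rho^\eps-\rho|$ show that
\begin{equation}\label{eq:strong}
 u^\eps\to\sqrt\rho\,b,\qquad w^\eps\to w\qquad\text{strongly in }L^2(Q).
\end{equation}

By \eqref{eq:tested}, $\partial_t\rho^\eps=\nabla\cdot(\nabla\rho^\eps-j^\eps)$,
and the right side belongs to $L^1(Q)$. Let
$\beta(y)=\int_0^y\log_+(z/M)\,\dd z\ge0$. Since $\rho_0^\eps\le M$, we have
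$\beta(\rho_0^\eps)=0$. The function $\beta'(\rho^\eps)$ is bounded. For each
$t$ it is Lipschitz with compact support, because $\rho_t^\eps$ vanishes at
infinity. Multiplying the equation by it and integrating by parts, we obtain
\[
 0\le\int\beta(\rho_T^\eps)\,\dd x
 =-\iint_{\{\rho^\eps>M\}}\frac{\nabla\rho^\eps}{\rho^\eps}
   \cdot(\nabla\rho^\eps-j^\eps)
 =-4\iint|\nabla w^\eps|^2+2\iint\nabla w^\eps\cdot u^\eps.
\]
All terms are finite, as
$|\nabla w^\eps|\le|\nabla\rho^\eps|/(2\sqrt M)\in L^2(Q)$. Hence
$\|\nabla w^\eps\|_{L^2(Q)}\le\frac12\|u^\eps\|_{L^2(Q)}$ stays bounded, and
$\nabla w^\eps\rightharpoonup\nabla w$ weakly in $L^2(Q)$. Together with
\eqref{eq:strong}, this gives
\begin{equation}\label{eq:level}
 4\iint|\nabla w|^2\le2\iint\sqrt\rho\,\nabla w\cdot b.
\end{equation}

The repulsion makes the right side nonpositive. Indeed, for almost every $t$ we
have $w\in H^1(\R^3)\subset L^6$, so
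$\sqrt\rho=\min\{\sqrt\rho,\sqrt M\}+w\in L^6$ and $\rho\in L^1\cap L^3$. Thus
\[
 q:=(\rho-M)_+=w^2+2\sqrt M\,w\in L^{3/2},\qquad
 \nabla q=2\sqrt\rho\,\nabla w\in L^{3/2}.
\]
Since $F\in L^1+L^3$, Young's inequality gives $b\in L^3$, and
$\nabla\cdot b=\rho\in L^3$. By the density of $C_c^\infty$ in $W^{1,3/2}$,
\[
 2\int\sqrt\rho\,\nabla w\cdot b\,\dd x=\int\nabla q\cdot b\,\dd x
 =-\int q\rho\,\dd x\le0.
\]
Now \eqref{eq:level} forces $\nabla w=0$, and so $w=0$ because $w\in L^2(Q)$.
Therefore $\rho\le M$ almost everywhere, and weak continuity extends the bound
to every $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:unique}]
A weak solution exists by Theorem~\ref{thm:force}. Let $\rho,\tilde\rho$ be two
of them, with fields $b,\tilde b$. By Lemma~\ref{lem:max} and
\eqref{eq:cutoff}, $|F|*\rho$ and $|F|*\tilde\rho$ are at most $M+1$. Hence
\[
 \|\rho b-\tilde\rho\tilde b\|_1
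 \le\|b\|_\infty\|\rho-\tilde\rho\|_1
   +\int(|F|*\tilde\rho)\,|\rho-\tilde\rho|\,\dd x
 \le2(M+1)\|\rho-\tilde\rho\|_1.
\]
By \eqref{eq:duhamel}, $D(t)=\|\rho_t-\tilde\rho_t\|_1$ satisfies
$D(t)\le C\int_0^t(t-s)^{-1/2}D(s)\,\dd s$. Iterating once gives
$D(t)\le C^2\pi\int_0^tD(s)\,\dd s$, so $D=0$.

The field $b$ is continuous, being the uniform limit of $F_\delta*\rho$. Since
$\rho b\in L^\infty(0,T;L^1)$, \eqref{eq:duhamel} gives $\rho\in C([0,T];L^1)$.
Suppose that $\rho\in L^\infty(0,T;H^r)$ for some $r\ge0$, as is the case for
$r=0$. Then $b\in L^\infty(0,T;H^{r+1})$, because
$|\hat b(\zeta)|=|\hat\rho(\zeta)|/|\zeta|$, $|\hat\rho|\le1$, and
$|\zeta|^{-2}$ is locally integrable. We use the standard product estimate
\cite[Chapter~2]{BCD} and the smoothing of the heat kernel for $t\le T$:
\[
 \|\rho b\|_{H^r}\le C\big(\|\rho\|_\infty\|b\|_{H^r}
                          +\|b\|_\infty\|\rho\|_{H^r}\big),\qquad
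 \|\nabla\Gamma_t*f\|_{H^{r+1/2}}\le Ct^{-3/4}\|f\|_{H^r}.
\]
With these, \eqref{eq:duhamel} gives $\rho\in C([0,T];H^{\min\{m,r+1/2\}})$.
After finitely many steps, $\rho\in C([0,T];H^m)$. Then
$b\in L^\infty(0,T;H^{m+1})$, and $\nabla b$ is bounded by Sobolev embedding.
\end{proof}

\section{Convergence in path space}\label{sec:path}

Since the force itself converges, no further estimate on close particles is
needed.

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Proposition~\ref{pro:unique} provides the unique strong solution $\rho$. Put
$b=F*\rho$. By Theorem~\ref{thm:force} and Proposition~\ref{pro:unique}, every
subsequence of $\mu^N$ has a further subsequence converging in law, and its
limit satisfies $\nu_t=\rho_t\,\dd x$ for all $t$, almost surely. With
$G=|v-b_t(x)|$, the right side of \eqref{eq:force} is therefore zero. Thus,
along the full sequence,
\begin{equation}\label{eq:drift}
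 \E\int_0^T|b_1^N(t)-b_t(X_1^N(t))|\,\dd t\longrightarrow0.
\end{equation}

Let $\bar X_i$ be the unique solution of the Lipschitz SDE
$\dd\bar X_i=b_t(\bar X_i)\,\dd t+\sqrt2\,\dd B_i$ with $\bar X_i(0)=X_i(0)$.
These processes are i.i.d. Subtracting the equations and applying Gr\"onwall's
inequality, we get
\[
 \sup_{t\le T}|X_i^N(t)-\bar X_i(t)|
 \le\exp\Big(\int_0^T\|\nabla b_t\|_\infty\,\dd t\Big)
    \int_0^T|b_i^N(t)-b_t(X_i^N(t))|\,\dd t.
\]
So \eqref{eq:trajectory} follows from \eqref{eq:drift} and exchangeability.
For bounded Lipschitz $\varphi$,
\[
 \E\,\varphi(\bar X_1(t))=\lim_{N\to\infty}\E\,\varphi(X_1^N(t))
 =\lim_{N\to\infty}\E\int\varphi\,\dd\mu_t^N=\int\varphi\rho_t\,\dd x.
\]
Hence $\bar X_i(t)$ has law $\rho_t$, and $\bar X_i$ solves \eqref{eq:mckean}.
Conversely, consider any solution of \eqref{eq:mckean} whose drift is an
absolutely convergent convolution and belongs to $L^2(\Omega\times(0,T))$. By
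It\^o's formula its marginals form a weak solution, so they equal $\rho_t$, and
the process is $\bar X_i$.

Summing \eqref{eq:trajectory} over $i\le k$ gives the convergence to
$\mu^{\otimes k}$. Finally, by exchangeability, the bounded Lipschitz distance
on $\bfP(\cC)$ satisfies
\[
 \E\,d_{\mathrm{BL}}\Big(\mu^N,\frac1N\sum_i\delta_{\bar X_i(\cdot)}\Big)
 \le\E\sup_{t\le T}|X_1^N(t)-\bar X_1(t)|\longrightarrow0,
\]
while $N^{-1}\sum_i\delta_{\bar X_i(\cdot)}\to\mu$ almost surely by the law of
large numbers. Thus $\mu^N\to\mu$ in probability.
\end{proof}

\begin{remark}
The convergence statements hold for every bounded probability density $\rho_0$,
with $\rho$ the unique weak solution. In their proof, the $H^m$ assumption
served only to give $\int_0^T\|\nabla b_t\|_\infty\,\dd t<\infty$. For bounded
data, $\rho b$ is bounded, so \eqref{eq:duhamel} and
$\|\nabla\Gamma_t*f\|_{C^{1/2}}\le Ct^{-3/4}\|f\|_\infty$ give
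$\|\rho_t\|_{C^{1/2}}\le Ct^{-1/4}$. The classical potential estimate
$\|\nabla(F*f)\|_\infty\le C(\|f\|_{C^{1/2}}+\|f\|_1)$ then yields the same
integrability.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD}
Hajer Bahouri, Jean-Yves Chemin, and Rapha\"el Danchin.
\newblock {\em Fourier Analysis and Nonlinear Partial Differential Equations}.
\newblock Springer, 2011.

\bibitem{BRS}
Vladimir~I. Bogachev, Michael R\"ockner, and Stanislav~V. Shaposhnikov.
\newblock Global regularity and bounds for solutions of parabolic equations for
probability measures.
\newblock {\em Theory of Probability and Its Applications}, 50(4):561--581, 2006.

\bibitem{BD98}
Michelle Bou\'e and Paul Dupuis.
\newblock A variational representation for certain functionals of {Brownian}
motion.
\newblock {\em Annals of Probability}, 26(4):1641--1659, 1998.

\bibitem{BJW}
Didier Bresch, Pierre-Emmanuel Jabin, and Zhenfu Wang.
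\newblock Modulated free energy and mean field limit.
\newblock {\em S\'eminaire Laurent Schwartz, EDP et applications}, pages 1--22,
2020.

\bibitem{cattiaux}
Patrick Cattiaux.
\newblock Entropy on the path space and application to singular diffusions and
mean-field models.
\newblock {\em arXiv:2404.09552}, 2024.

\bibitem{follmer}
Hans F\"ollmer.
\newblock An entropy approach to the time reversal of diffusion processes.
\newblock In {\em Stochastic Differential Systems}, volume~69 of {\em Lecture
Notes in Control and Information Sciences}, pages 156--163. Springer, 1985.

\bibitem{FHM}
Nicolas Fournier, Maxime Hauray, and St\'ephane Mischler.
\newblock Propagation of chaos for the {2D} viscous vortex model.
\newblock {\em Journal of the European Mathematical Society}, 16(7):1423--1466,
2014.

\bibitem{JW18}
Pierre-Emmanuel Jabin and Zhenfu Wang.
\newblock Quantitative estimates of propagation of chaos for stochastic systems
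with {$W^{-1,\infty}$} kernels.
\newblock {\em Inventiones mathematicae}, 214:523--591, 2018.

\bibitem{kac}
Mark Kac.
\newblock Foundations of kinetic theory.
\newblock In {\em Proceedings of the Third Berkeley Symposium on Mathematical
Statistics and Probability}, volume~3, pages 171--197, 1956.

\bibitem{LL26}
Lei Li and Jian-Guo Liu.
\newblock On the propagation of chaos for three-dimensional {Coulomb Brownian}
particles.
\newblock {\em arXiv:2611.04495}, 2026.

\bibitem{LLY19}
Lei Li, Jian-Guo Liu, and Pu~Yu.
\newblock On the mean field limit for {Brownian} particles with {Coulomb}
interaction in {3D}.
\newblock {\em Journal of Mathematical Physics}, 60(11):111501, 2019.

\bibitem{LY16}
Jian-Guo Liu and Rong Yang.
\newblock Propagation of chaos for large {Brownian} particle system with
{Coulomb} interaction.
\newblock {\em Research in the Mathematical Sciences}, 3:40, 2016.

\bibitem{mckean}
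Henry~P. McKean, Jr.
\newblock Propagation of chaos for a class of non-linear parabolic equations.
\newblock In {\em Stochastic Differential Equations}, Lecture Series in
Differential Equations, Session 7, pages 41--57, 1967.

\bibitem{serfaty}
Sylvia Serfaty.
\newblock Mean field limit for {Coulomb}-type flows.
\newblock {\em Duke Mathematical Journal}, 169(15):2887--2935, 2020.
\newblock With an appendix by Mitia Duerinckx and Sylvia Serfaty.

\bibitem{stampacchia}
Guido Stampacchia.
\newblock Le probl\`eme de {Dirichlet} pour les \'equations elliptiques du
second ordre \`a coefficients discontinus.
\newblock {\em Annales de l'Institut Fourier}, 15(1):189--257, 1965.

\bibitem{sznitman}
Alain-Sol Sznitman.
\newblock Topics in propagation of chaos.
\newblock In {\em \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, 1989},
volume 1464 of {\em Lecture Notes in Mathematics}, pages 165--251. Springer,
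1991.

\bibitem{WZ26}
Zhenfu Wang and Xianliang Zhao.
\newblock Uniform partition-function estimates for {Coulomb} modulated energy at
all positive temperatures.
\newblock {\em arXiv:2609.00867}, 2026.

\end{thebibliography}

\end{document}
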